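\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\card}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}

\title[Non-Absoluteness of Model Existence: A Short Proof]{A Short Proof of the Non-Absoluteness of Model Existence at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=17pt

\begin{abstract}
In \cite{MS}, Milovich and Souldatos showed that, relative to a Mahlo cardinal, the existence of a model of size $\aleph_\alpha$ for an $\lomegaone$-sentence is not absolute between models of ZFC+GCH, for every $2\le\alpha<\omega_1$. Their argument passes through pseudotrees and rests on theorems of K\"onig and Todor\v{c}evi\'c about special Aronszajn trees.

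We give a short direct proof, with the same hypotheses and conclusions. Our sentences describe injections into a group, any two of which have a quotient of finite range. One recursion obtains such injections from a square sequence, and one diagonalization shows that there are none on $\omega_2$ after a Mahlo cardinal is collapsed. The proof quotes only Jensen's theorem that square holds in $L$ and the basic properties of the Levy collapse.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the extent to which the sizes of the models of an $\lomegaone$-sentence depend on the surrounding set theory. Having a model of size $\aleph_0$, or of size $\aleph_1$, is absolute for transitive models of ZFC. Having a model of size $\aleph_2$ is not, since it can depend on CH (see \cite{FHK}). Friedman, Hyttinen and Koerwien showed that assuming GCH does not restore absoluteness.

\begin{Thm}[\cite{FHK}]
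Relative to large cardinals, for each countable $\alpha\notin\{0,1,\omega\}$ there is an $\lomegaone$-sentence for which the existence of a model of size $\aleph_\alpha$ is not absolute between transitive models of ZFC+GCH.
\end{Thm}

Their sentences code Kurepa families or special Aronszajn trees, and some cases use a supercompact cardinal. Milovich and Souldatos settled the missing case $\alpha=\omega$, by a method that treats all $\alpha$ at once and needs only a Mahlo cardinal.

\begin{Thm}[\cite{MS}, Theorem 2.4 of the arXiv version]\label{MSthm}
There are $\lomegaone$-sentences $\phi_\alpha$, for $2\le\alpha<\omega_1$, with the following properties.
\begin{enumerate}
\item If $\square_{\aleph_\beta}$ holds for all $\beta<\alpha$, then $\phi_\alpha$ has a model of size $\aleph_\alpha$. In particular, ZFC+GCH is consistent with every $\phi_\alpha$ having a model of size $\aleph_\alpha$.
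\item Relative to a Mahlo cardinal, ZFC+GCH is consistent with no $\phi_\alpha$ having a model of size greater than $\aleph_1$.
\end{enumerate}
\end{Thm}

The sentences of \cite{MS} describe special pseudotrees of functions that cohere modulo finite sets. Part (1) rests on K\"onig's theorem that $\square_\mu$ yields a coherent special $\mu^+$-Aronszajn tree \cite[Corollary 3.15(a)]{Konig}. For part (2), a special $\aleph_2$-Aronszajn tree is extracted from a large model and shown to contain no copy of $2^{\le\omega}$. One then applies Todor\v{c}evi\'c's theorem that, relative to a Mahlo cardinal, GCH is consistent with every special $\aleph_2$-Aronszajn tree containing a copy of $2^{<\omega_1}$ \cite[Theorem 4.6]{Trees}.

We prove Theorem \ref{MSthm} with different sentences and without either of these results. We ask for injections of the initial segments of a linear order into a \emph{group}, such that the pointwise quotient of any two has finite range. The injections bound the size of a model, and they also do the work of the specializing function. The condition passes to suborders, so ill-founded models need no separate treatment. Finally, cancellation in the group reduces the forcing argument to avoiding finitely many values at each step.

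Several ingredients come from earlier work. The tower of predicates is that of \cite{FHK,MS}, and the plan of playing a finitary coherence condition against the collapse of a Mahlo cardinal is that of \cite{MS}. The function in Lemma \ref{square} is Todor\v{c}evi\'c's full code $\rho_0$ of a walk, and its decomposition into finitely many pieces is a form of his analysis of the full lower trace \cite{Pairs,Walks}. Taking lengths of words in that lemma recovers the known coherence of his function $\rho_2$ modulo bounded functions; see also \cite{BLH}. Lemma \ref{closed} is a splitting argument in the style of Silver \cite{Silver}. The reflection step in Lemma \ref{mahlo} is the standard one from Solovay's proof that $\square_{\aleph_1}$ can fail; Notaro \cite{Notaro} recently used it to rule out lower finite lattices of breadth $3$ and size $\aleph_2$. Our contribution is to read $\rho_0$ in a free group and to observe that the resulting property suffices for both halves of the theorem.

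We now state the two facts that we quote. For an infinite cardinal $\mu$, the principle $\square_\mu$ asserts that there are clubs $C_\gamma\subseteq\gamma$, for limit $\gamma<\mu^+$, such that $\otp(C_\gamma)\le\mu$ and $C_\delta=C_\gamma\cap\delta$ whenever $\delta<\gamma$ is a limit point of $C_\gamma$.

\begin{Thm}[\cite{Jensen}]\label{jensen}
In $L$, GCH holds and $\square_\mu$ holds for every infinite cardinal $\mu$.
\end{Thm}

Let $\bP_\nu=\Col(\omega_1,{<}\nu)$ be the Levy collapse with countable conditions. For $G\subseteq\bP_\kappa$ and $\nu<\kappa$, let $G_\nu=G\cap\bP_\nu$.

\begin{Thm}[see \cite{Jech}, Chapter 15]\label{levy}
Let $\kappa$ be inaccessible and let $G\subseteq\bP_\kappa$ be generic over $V$.
\begin{enumerate}
\item $\bP_\kappa$ is countably closed and $\kappa$-cc, and $\kappa=\omega_2^{V[G]}$. If GCH holds in $V$, then it holds in $V[G]$.
\item For $\lambda<\kappa$, the filter $G_\lambda$ is $\bP_\lambda$-generic over $V$, and $V[G]$ is a generic extension of $V[G_\lambda]$ by a forcing that is countably closed in $V[G_\lambda]$.
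\end{enumerate}
\end{Thm}

\section{Model-Existence}

We first introduce a combinatorial principle $S(\mu)$ and show how to make it hold or fail. We then express it in $\lomegaone$ and deduce Theorem \ref{maintheorem}.

\begin{Def}
Let $H$ be a group, $X$ a linear order, and $\mu$ an infinite cardinal.
\begin{itemize}
\item For functions $f,g$ with values in $H$, write $f\approx g$ if the set
\[\{f(x)g(x)^{-1}\mid x\in\dom f\cap\dom g\}\]
is finite. This relation is reflexive and symmetric.
\item An \emph{$H$-system on $X$} is a family of injections $e_y\colon\{x\in X\mid x\le y\}\to H$, for $y\in X$, such that $e_y\approx e_z$ for all $y,z\in X$.
\item $S(\mu)$ is the statement that there is an $H$-system on the ordinal $\mu^+$, for some group $H$ of size at most $\mu$.
\end{itemize}
\end{Def}

An $H$-system on $X$ restricts to an $H$-system on any suborder of $X$. A group witnessing $S(\mu)$ has size exactly $\mu$, since $e_\mu$ is injective, so we may take its underlying set to be $\mu$.

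\begin{Lem}\label{square}
$\square_\mu$ implies $S(\mu)$.
\end{Lem}
\begin{proof}
Fix a $\square_\mu$-sequence and extend it by $C_{\gamma+1}=\{\gamma\}$. Let $H$ be the free group on generators $g_i$, $i<\mu$. Define $e_\gamma\colon\gamma+1\to H$ by recursion on $\gamma<\mu^+$. Put $e_\gamma(\gamma)=1$, and for $\xi<\gamma$ put
\[
e_\gamma(\xi)=g_i\,e_\eta(\xi),\qquad\text{where }\eta=\min(C_\gamma\setminus\xi)\text{ and }i=\otp(C_\gamma\cap\eta).
\]
All values are words with positive exponents, so no cancellation occurs. The word $e_\gamma(\xi)$ is empty only for $\xi=\gamma$. Otherwise its first letter determines $\eta$, and by induction the rest of the word determines $\xi$. Thus each $e_\gamma$ is injective.

We show by induction on $\gamma$ that $e_\gamma\approx e_\beta$ for all $\beta<\gamma$. Let $\delta$ be the largest limit point of $C_\gamma$ with $\delta\le\beta$, or $\delta=0$ if there is none. If $\xi<\delta$, then $e_\gamma(\xi)=e_\delta(\xi)$, because $C_\gamma\cap\delta=C_\delta$ is cofinal in $\delta$. By the choice of $\delta$, the set $C_\gamma\cap[\delta,\beta]$ is finite, so $\min(C_\gamma\setminus\xi)$ takes only finitely many values for $\xi\in[\delta,\beta]$.

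Hence $\beta+1$ splits into finitely many pieces, on each of which $e_\gamma$ agrees with $h\,e_\eta$ for some fixed $h\in H$ and $\eta<\gamma$. On such a piece,
\[e_\gamma(\xi)e_\beta(\xi)^{-1}=h\cdot e_\eta(\xi)e_\beta(\xi)^{-1}.\]
This takes finitely many values, since $\eta,\beta<\gamma$ and so $e_\eta\approx e_\beta$ by the inductive hypothesis.
\end{proof}

\begin{Lem}\label{closed}
Let $\lambda=\omega_2$, let $H$ be a group of size $\aleph_1$, and let $\langle e_\gamma\mid\gamma<\lambda\rangle$ be an $H$-system. No extension by a countably closed forcing contains an injection $f\colon\lambda\to H$ with $f\approx e_\gamma$ for all $\gamma<\lambda$.
\end{Lem}
\begin{proof}
Suppose that $p_\emptyset$ forces $\dot f$ to be such an injection. For $p\le p_\emptyset$ and $\xi<\lambda$, let
\[A(p,\xi)=\{h\in H\mid\text{some }q\le p\text{ forces }\dot f(\xi)=h\}.\]
For each $p$, some $A(p,\xi)$ is infinite. If not, then since $H$ has only $\aleph_1$ finite subsets, a single finite set would equal $A(p,\xi)$ for infinitely many $\xi$, and $p$ would force that $\dot f$ is not injective.

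So, by recursion on $s\in\omega^{<\omega}$, we can choose an ordinal $\xi_s<\lambda$, distinct elements $h_{s,i}\in H$ for $i<\omega$, and conditions $p_{s^\frown i}\le p_s$ with
\[p_{s^\frown i}\Vdash\dot f(\xi_s)=h_{s,i}.\]
Fix $\gamma<\lambda$ above the countably many $\xi_s$, and put $d_{s,i}=h_{s,i}\,e_\gamma(\xi_s)^{-1}$. For each $s$, the elements $d_{s,i}$, $i<\omega$, are distinct. We can therefore build $b\in\omega^\omega$ by choosing $b(n)$ so that $d_{b\restrict n,\,b(n)}$ differs from $d_{b\restrict m,\,b(m)}$ for all $m<n$. A lower bound of the conditions $p_{b\restrict n}$ forces $\dot f(\xi)e_\gamma(\xi)^{-1}$ to take all of these infinitely many values. This contradicts $p_\emptyset\Vdash\dot f\approx e_\gamma$.
\end{proof}

\begin{Lem}\label{mahlo}
If $\kappa$ is Mahlo and $G\subseteq\bP_\kappa$ is generic over $V$, then $S(\aleph_1)$ fails in $V[G]$.
\end{Lem}
\begin{proof}
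Suppose that in $V[G]$ there is an $H$-system $\langle e_\gamma\mid\gamma<\kappa\rangle$, where $H$ is a group on $\omega_1$. Fix in $V$ a nice name $\dot H$ for the multiplication table of $H$ and a sequence of nice names $\dot e_\gamma$ for the sets $e_\gamma\subseteq(\gamma+1)\times\omega_1$. By the $\kappa$-cc, each of these names involves fewer than $\kappa$ conditions, so it is a $\bP_\nu$-name for some $\nu<\kappa$. Hence, for a club of $\lambda<\kappa$ in $V$, the name $\dot H$ and all $\dot e_\gamma$ with $\gamma<\lambda$ are $\bP_\lambda$-names. As $\kappa$ is Mahlo, some such $\lambda$ is inaccessible in $V$.

Now $H$ and $\langle e_\gamma\mid\gamma<\lambda\rangle$ belong to $V[G_\lambda]$, where $\lambda=\omega_2$. But $V[G]$ is a countably closed extension of $V[G_\lambda]$ and contains $f=e_\lambda\restrict\lambda$. This contradicts Lemma \ref{closed}, applied in $V[G_\lambda]$.
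\end{proof}

\begin{Lem}\label{mainlemma}
For each $1\le\alpha<\omega_1$ there is an $\lomegaone$-sentence $\phi_\alpha$ with the following properties.
\begin{enumerate}
\item If $S(\aleph_\beta)$ holds for all $\beta<\alpha$, then $\phi_\alpha$ has a model of size $\aleph_\alpha$.
\item If $\mu$ is infinite and $\phi_\alpha$ has a model of size greater than $\mu$, then $S(\mu)$ holds.
\item Every model of $\phi_\alpha$ has size at most $\aleph_\alpha$.
\end{enumerate}
\end{Lem}
\begin{proof}
The vocabulary has a binary relation $<$, constants $c_n$ for $n<\omega$, unary predicates $Q_\beta$ for $\beta\le\alpha$, and binary functions $\cdot_\beta$ and $E_\beta$ for $\beta<\alpha$. The sentence $\phi_\alpha$ says:
\begin{enumerate}[(a)]
\item $Q_\alpha$ is the universe, and $<$ orders it linearly.
\item $Q_0=\{c_n\mid n<\omega\}$, and $Q_\delta=\bigcup_{\beta<\delta}Q_\beta$ for limit $\delta\le\alpha$.
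\item For each $\beta<\alpha$, $(Q_\beta,\cdot_\beta)$ is a group, and $e_y(x)=E_\beta(x,y)$ defines a $Q_\beta$-system on $(Q_{\beta+1},<)$.
\end{enumerate}
The only part of (c) that is not first-order is $e_z\approx e_y$ for $y\le z$ in $Q_{\beta+1}$. It is expressed by
\[
\bigvee_{1\le n<\omega}\exists h_1,\dots,h_n\in Q_\beta\ \forall x\in Q_{\beta+1}\Bigl(x\le y\rightarrow\bigvee_{i=1}^{n}E_\beta(x,z)=h_i\cdot_\beta E_\beta(x,y)\Bigr).
\]

For (1), take the ordinal $\omega_\alpha$ with its usual order, and let $c_n=n$ and $Q_\beta=\omega_\beta$. Interpret $\cdot_\beta$ and $E_\beta$ by a witness to $S(\aleph_\beta)$ whose group has underlying set $\omega_\beta$, giving both functions the value $0$ at all other arguments.

For (2) and (3), fix a model, and suppose that $\card{Q_\beta}\le\mu<\card{Q_{\beta+1}}$ with $\mu$ infinite. By (c), each set $\{x\in Q_{\beta+1}\mid x\le y\}$ with $y\in Q_{\beta+1}$ has size at most $\mu$. No $\mu$ of these sets cover $Q_{\beta+1}$, so we can recursively choose a strictly increasing sequence of length $\mu^+$ in $Q_{\beta+1}$. Restricting the system to this sequence gives $S(\mu)$. The sequence is too long to be bounded, so $\card{Q_{\beta+1}}=\mu^+$.

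If the model has size greater than $\mu$, then by (b) the least $\gamma$ with $\card{Q_\gamma}>\mu$ is a successor, and (2) follows. The previous paragraph and (b) also give $\card{Q_\beta}\le\aleph_\beta$ by induction on $\beta$, which proves (3).
\end{proof}

The sentence $\phi_\alpha$ is written down from $\alpha$ alone, so it is the same in all transitive models of ZFC in which $\alpha$ is countable. The following theorem contains Theorem \ref{MSthm}.

\begin{Thm}\label{maintheorem}
For $2\le\alpha<\omega_1$, let $\phi_\alpha$ be as in Lemma \ref{mainlemma}.
\begin{enumerate}
\item If $\square_{\aleph_\beta}$ holds for all $\beta<\alpha$, then $\phi_\alpha$ has a model of size $\aleph_\alpha$. In particular, $L$ satisfies GCH and ``every $\phi_\alpha$ has a model of size $\aleph_\alpha$.''
\item If $\kappa$ is Mahlo in $L$ and $G\subseteq\bP_\kappa^L$ is generic over $L$, then $L[G]$ satisfies GCH and ``every model of every $\phi_\alpha$ has size at most $\aleph_1$.''
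\end{enumerate}
Thus, relative to a Mahlo cardinal, model-existence in $\aleph_\alpha$ is not absolute between transitive models of ZFC+GCH for any $2\le\alpha<\omega_1$.
\end{Thm}
\begin{proof}
For (1), combine Lemma \ref{square}, Lemma \ref{mainlemma}(1) and Theorem \ref{jensen}. For (2), GCH holds by Theorem \ref{levy}, and the bound on models follows from Lemma \ref{mahlo} and Lemma \ref{mainlemma}(2) with $\mu=\aleph_1$. The last statement follows because a Mahlo cardinal is Mahlo in $L$, and $L$ and $L[G]$ have the same countable ordinals.
\end{proof}

\begin{Rem}\label{optimal}
Lemma \ref{mainlemma} gives an exact criterion: $\phi_\alpha$ has a model of size $\aleph_\alpha$ if and only if $S(\aleph_\beta)$ holds for all $\beta<\alpha$. Also, no choice of sentences can weaken the large cardinal hypothesis of Theorem \ref{MSthm} while keeping its part (1). Indeed, $\square_{\aleph_0}$ is trivially true, so if $\phi_2$ has no model of size $\aleph_2$, then $\square_{\aleph_1}$ fails. This makes $\omega_2$ Mahlo in $L$ by \cite{Jensen}.
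\end{Rem}

\section{Open Problems}

We end with two questions that the proof above does not answer.
\begin{enumerate}
\item Does $S(\mu)$ imply $\square_\mu$ for uncountable $\mu$? If so, the converse of Theorem \ref{maintheorem}(1) holds for our sentences.
\item Milovich and Souldatos \cite{MS} ask whether the non-absoluteness itself can be obtained from less than a Mahlo cardinal. Does an inaccessible suffice for $\alpha=\omega$? By Remark \ref{optimal}, such a proof would have to depart from the form of Theorem \ref{MSthm}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BLH}
J.~Bergfalk and C.~Lambie-Hanson, \emph{The cohomology of the ordinals I: Basic theory and consistency results}, arXiv:1902.02736.

\bibitem{FHK}
S.-D.~Friedman, T.~Hyttinen and M.~Koerwien, \emph{The nonabsoluteness of model existence in uncountable cardinals for $L_{\omega_1,\omega}$}, Notre Dame J. Formal Logic \textbf{54} (2013), 137--151.

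\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jensen}
R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Konig}
B.~K\"onig, \emph{Local coherence}, Ann. Pure Appl. Logic \textbf{124} (2003), 107--139.

\bibitem{MS}
D.~Milovich and I.~Souldatos, \emph{Non-absoluteness of model existence at $\aleph_\omega$}, Fund. Math. \textbf{243} (2018), 179--193; arXiv:1706.04238.

\bibitem{Notaro}
L.~Notaro, \emph{A solution to Ditor's problem}, arXiv:2606.28844.

\bibitem{Silver}
J.~Silver, \emph{The independence of Kurepa's conjecture and two-cardinal conjectures in model theory}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. \textbf{13}, Part I, Amer. Math. Soc., 1971, 383--390.

\bibitem{Trees}
S.~Todor\v{c}evi\'c, \emph{Trees, subtrees and order types}, Ann. Math. Logic \textbf{20} (1981), 233--268.

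\bibitem{Pairs}
S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{Walks}
S.~Todor\v{c}evi\'c, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics \textbf{263}, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
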